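# Equation of state of one-dimensional fermions from perturbation theory to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the weak-coupling series for the finite-temperature pressure of one-dimensional spin-1/2 fermions with a contact interaction, in the continuum and in infinite volume. A recursion on functions of one variable gives every order, at any polarization. We prove that the series converges to the physical pressure for both signs of the coupling, with explicit error bounds. For fugacities up to one, an explicit change of variable extends the convergence to every repulsive coupling. For distinct nonzero chemical potentials, the series converges in a disc that does not shrink as the temperature goes to zero. Finally, we determine the radius of convergence and the large-order behavior in the dilute and strongly polarized limits.

## 1 Introduction

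Methods designed to evade the fermion sign problem, such as complex Langevin, need independent benchmarks. Loheac, Braun and Drut [1] (see also [2,3]) supplied one for the one-dimensional (1D) Fermi gas by carrying lattice perturbation theory to third order (N3LO). They judged its convergence by comparison with stochastic data. Later work reached fifth order in the virial expansion [4] and fourth order in ladder diagrams [5], where convergence was again assessed numerically.

The model is also integrable. Its thermodynamics is described by an infinite system of integral equations [6], and for repulsion Pâţu and Klümper [7] found a description by just two. These descriptions do not by themselves say whether the weak-coupling series converges, or how far. The convergence theorems known to us concern fermions with an ultraviolet cutoff [8] and do not locate the limiting singularity. For the unpolarized ground state, there is strong evidence that the series diverges factorially [9].

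We consider the Gaudin–Yang Hamiltonian [10] in the convention of Ref. [1],

$$
\hat H=-\frac12\sum_i\partial_{x_i}^2-g\sum_{i<j}\delta(x_i-x_j),
$$

with spins $\sigma=\pm$, fugacities $z_\sigma=e^{\beta\mu_\sigma}$ and $\lambda=\sqrt\beta\,g$. Attraction means $\lambda>0$. Except in Theorem 4, we set $\beta=1$. If $\mathcal Z_V$ is the grand partition function on an interval of length $V$ with hard walls, the pressure is

$$
p=\lim_{V\to\infty}V^{-1}\ln\mathcal Z_V .
$$

We write $\sum_n p_n\lambda^n$ for its Taylor series and $R$ for the radius of convergence.

Sections 2 and 3 establish the tools we need, including the equations of Ref. [7] for both signs of $\lambda$, with no string hypothesis. The results are Theorems 1 and 2 in Sec. 4, which give convergence and all orders, and Theorems 3–5 in Sec. 5, which concern $R$.

## 2 World-line formalism

**Lemma 1.** *The pressure is real-analytic in $(z_+,z_-,\lambda)$ for $z_\pm>0$ and $\lambda\in\mathbb R$, and also at each point $(0,0,\lambda)$.*

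*Proof.* Cut the interval into Neumann cells of length $d$. In a cell with $N$ particles, use

$$
|\psi(y)|^2\le\epsilon\int|\psi'|^2+(1/\epsilon+1/d)\int|\psi|^2,\qquad \epsilon=1/(4|\lambda|N).
$$

This bounds the interaction by half the kinetic energy plus $4\lambda^2N^3+|\lambda|N^2/d$. By the Pauli principle, the kinetic energy is at least $c(N-2)_+^3/d^2$. For small $d$, the cell Hamiltonian therefore exceeds a quarter of the kinetic energy minus $CN$. Hence

$$
\mathcal Z_V\le e^{C(\lambda)(z_++z_-)V},\qquad V\ge1. \tag{1}
$$

Since $\mathcal Z_{V+V'}\ge\mathcal Z_V\mathcal Z_{V'}$, the limit $p$ exists and $\mathcal Z_V\le e^{pV}$. It is continuous at the stated points, by convexity in $(\mu_\pm,\lambda)$ and by (1).

In 1D, antisymmetry is equivalent to a Dirichlet condition between equal spins. The Feynman–Kac formula thus writes $\mathcal Z_V$ as a classical gas of closed Brownian loops of duration one and activities $z_\sigma/\sqrt{2\pi}$. Equal spins never meet. The weight is $e^{\lambda\tau}$, where $\tau\ge0$ is the total collision local time of opposite spins.

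Each loop covers an interval of length $r_i$, and overlapping intervals form clusters. Let $\gamma(dr)$ be the weight, per unit length, of clusters of span $r$. As for hard rods [11],

$$
\int_0^\infty e^{-\alpha V}\mathcal Z_V\,dV=\frac1{\alpha-\hat\gamma(\alpha)},\qquad \hat\gamma(\alpha)=\int e^{-\alpha r}\gamma(dr). \tag{2}
$$

We show that $\hat\gamma$ converges for $\alpha>p-\delta$, with $\delta>0$ locally uniform in the parameters. For integer $V$, let $C_V$ be the weight of configurations covering all the points $1,\dots,V-1$. Then $\gamma([V-\frac32,V-\frac12])\le2C_V$.

By (1) at coupling $\lambda+1$, configurations with $\tau>AV$ have weight at most $e^{-V}$ if $A$ is large. The same holds for configurations with $\sum_{r_i>\rho}(r_i+1)>V/4$ if $\rho$ is large. To see this, use the exponential Markov inequality, separate $e^{\lambda\tau}$ by Cauchy–Schwarz, drop the avoidance constraint in the other factor, and use the Gaussian tail of $r_i$.

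In each remaining configuration, at least $V/3$ integer points are *good*: the loops covering them have $r_i\le\rho$ and take part in a local time of at most $8(\rho+1)A$. Choose $m$ good points and delete all loops that cover them. This has three costs:

- The weight changes by a factor of at most $e^{8|\lambda|(\rho+1)Am}$.
- At most $(2\rho+1)m$ integers become uncovered, so the new configuration determines the chosen points up to $2^{(2\rho+1)m}$ possibilities.
- Integration over the deleted loops gives at most $e^{Cm}$.

Thus, for a constant $M$,

$$
C_V\le2e^{-V}+(3mM/V)^m\mathcal Z_V .
$$

Taking $m=\lfloor V/6M\rfloor$ proves the claim.

By (2), $p$ is then the unique real root of $\alpha=\hat\gamma(\alpha)$. Comparison with slightly larger real $z_\pm$ and $\lambda$ shows that $\hat\gamma$ is holomorphic in all its variables near this root. Since $1-\hat\gamma'\ge1$, the implicit function theorem applies. ∎

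We also need a ring of length $V$. At fixed particle numbers, paths that together cover the ring have weight $O(e^{-cV^2})$. The other configurations contribute

$$
1+\sum_{j\ge1}\frac V{j!}\int\Big(V-\sum_{i=1}^j r_i\Big)_+^{j-1}\prod_i\gamma(dr_i).
$$

Without the positive part, this is Lagrange's series for $e^{pV}$. Each fugacity coefficient of the ring partition function therefore equals that of $e^{pV}$ up to $o(1)$.

This remains true if the wave function is multiplied by $e^{-\sigma aV}$, with $a$ fixed, when a spin $\sigma$ circles the ring. Only covering paths feel this twist, and their Gaussian suppression dominates it.

## 3 Imaginary-twist formalism

Let $\Gamma_\pm=\mathbb R\pm ia$ with $2a>\max(\lambda,0)$, and consider

$$
\begin{aligned}
L_\sigma&=\ln\big(1+z_\sigma e^{-k^2/2+\varphi_\sigma}\big),&
K(q)&=\frac{-\lambda}{q(q-i\lambda)},\\
\varphi_+(u)&=\int_{\Gamma_-}\frac{dw}{2\pi}K(u-w)L_-(w),&
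\varphi_-(w)&=\int_{\Gamma_+}\frac{du}{2\pi}K(u-w)L_+(u),\\
p&=\sum_\sigma\int_{\Gamma_\sigma}\frac{dk}{2\pi}L_\sigma .
\end{aligned}\tag{3}
$$

For $\lambda<0$ these are the equations of Ref. [7], obtained there from a quantum transfer matrix. Our derivation uses the twist just introduced, which appears for other purposes in Ref. [12], and the tree expansion of Ref. [13].

**Lemma 2.** *For every real $\lambda$, iterating (3) gives the fugacity series of the pressure.*

*Proof.* The iterates are entire with Gaussian decay, so they do not depend on $a$. Fix $\lambda\ne0$ and a sector with $N$ particles, $m$ of which have spin $+$. Choose $a$ so that $\epsilon=|\lambda|/a$ is small, depending on $N$. Let $V$ be large and put $\kappa=e^{-2aV}$.

*Eigenfunctions.* We recall Yang's construction [10]. For $x_1<\dots<x_N$, set

$$
\Psi=\sum_\pi\operatorname{sgn}(\pi)\,e^{i\sum_jk_{\pi(j)}x_j}A_\pi ,
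$$

where the $j$th factor of $A_\pi\in(\mathbb C^2)^{\otimes N}$ is the spin carried by $k_j$. The contact conditions hold if moving $k_i$ rightward past $k_j$ multiplies the amplitude by

$$
S_{ij}=\frac{k_i-k_j-i\lambda P_{ij}}{k_i-k_j-i\lambda},
$$

where $P_{ij}$ exchanges spins. The boundary conditions hold if $A=A_{\rm id}$ obeys

$$
e^{ik_jV}A=X_jA,\qquad X_j=S_{j+1,j}\cdots S_{Nj}\,e^{-aV\sigma_j}S_{1j}\cdots S_{j-1,j}.
$$

The $X_j$ commute by the Yang–Baxter equation.

Take the first $m$ momenta $u_i$ within $|\lambda|/4$ of $\Gamma_+$, and the others, $w_l$, within $|\lambda|/4$ of $\Gamma_-$. Within a group, $S_{ij}$ is bounded and fixes $e_0=|{+}\cdots{+}{-}\cdots{-}\rangle$. Between groups, $S_{ij}=1+O(\epsilon)$. Moreover,

$$
X_{m+1}\cdots X_N=e^{(N-m)aV}\kappa^{d}\,\mathcal S,
$$

where $\mathcal S=1+O(\epsilon)$ is a product of matrices between the groups, and $d$ counts the $+$ spins in the last $N-m$ factors.

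The matrix $\kappa^d\mathcal S$ has a simple eigenvalue near one. Its eigenvector is $e_0$ plus components of size $O(\epsilon\kappa^d)$ with $d\ge1$, and it is a common eigenvector of the $X_j$.

The matrices $e^{-aV}X_j^{-1}$ for $j\le m$ and $e^{-aV}X_j$ for $j>m$ are bounded. Their eigenvalues on this vector therefore equal their $e_0$ diagonal entries up to $O(\kappa)$. With $e^{i\Theta(q)}=q/(q-i\lambda)$, so that $\Theta'=K$, the boundary conditions become

$$
\begin{aligned}
V(u_i-ia)+\sum_l\Theta(u_i-w_l)&=2\pi I_i,\\
V(w_l+ia)-\sum_i\Theta(u_i-w_l)&=2\pi J_l,
\end{aligned}\tag{4}
$$

up to holomorphic errors that are uniformly $O(\kappa)$. By contraction, each choice of integers has a solution within $O(\epsilon/V)$ of the free momenta.

*Completeness.* Multiply $\Psi$ by $e^{a\sum\sigma_ix_i}$, with $\sigma_i$ the spin at $x_i$. Together with the parts $\pm ia$ of the momenta, this gives each term the factor

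$$
\exp\Big[2a\sum_id_i(x_{i+1}-x_i)\Big].
$$

Here $d_i$ is the number of $u$'s minus the number of $+$ spins in the first $i$ places.

Any ordering is reached by permuting within the groups and then moving $u$'s rightward past $w$'s. Starting from the component $d$ of $A$, the first stage leaves all $d_i\le d$, and the second never increases any $d_i$. The factor is thus at most $\kappa^{-d}$, which the size of that component compensates.

Let $\Omega$ map the normalized free Slater determinant with labels $(I,J)$ to this modified $\Psi$, with the same normalization factor. Expand the exponentials in the $O(\epsilon/V)$ momentum shifts, and apply Parseval's identity to each of the finitely many types of terms. This gives $\|\Omega-1\|\le C_N\epsilon<1$. The eigenfunctions hence form a Riesz basis, and the ring partition function is $\sum_{I,J}e^{-\sum k_j^2/2}$, summed over sets of distinct $I$'s and distinct $J$'s. The $O(\kappa)$ errors contribute $o(1)$.

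*Summation.* Write the indicator that the $I$'s are distinct as $\sum_\pi\operatorname{sgn}(\pi)\mathbf 1[I\circ\pi=I]$, and do the same for $J$. A cycle of length $r$ becomes a single momentum of multiplicity $r$ and weight $(-1)^{r-1}(z_\sigma e^{-k^2/2})^r/r$.

The summand is holomorphic in a strip of width proportional to $V$ in each label. Poisson summation therefore replaces the sums by integrals, with exponentially small error. Change variables to the momenta using (4), and move the contours to $\Gamma_\pm$.

After row $\alpha$ is multiplied by $2\pi r_\alpha$, the Jacobian is $\operatorname{diag}(Vr_\alpha)$ plus a graph Laplacian. Its edges join opposite spins and have weights $r_\alpha r_{\alpha'}K(u_\alpha-w_{\alpha'})$. The matrix-tree theorem expands the determinant in rooted forests, so the grand partition function is the exponential of $V$ times a sum over rooted trees.

In such a tree, a vertex of multiplicity $r$ carries its cycle weight and a factor $r$ for each child. Summing over children gives $e^{r\varphi_\sigma}$, and summing over $r$ gives $L_\sigma$. This is (3). Comparison with $e^{pV}$ completes the proof. ∎

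By Lemmas 1 and 2, a solution of (3) gives the physical pressure whenever it is analytic along $tz_\pm$, $0\le t\le1$, and vanishes at $t=0$.

## 4 Perturbation theory formalism

We repeatedly use the Earle–Hamilton theorem [14]: a holomorphic map from a ball in a Banach space into a smaller concentric ball has a unique fixed point. The fixed point is the limit of the iterates, so it inherits holomorphic dependence on parameters.

We write $\ell(W)=\ln(1+e^W)$, continued from the real axis to

$$
\mathcal U=\mathbb C\setminus\{iy:\ y\in\mathbb R,\ |y|\ge\pi\}.
$$

**Theorem 1.** *Let $s^2=1+\max(0,\mu_+,\mu_-)$. Then*

$$
R>s^{-3},\qquad |p_n|\le4s^{3n+3},
$$

*and the series sums to the physical pressure on $(-R,R)$. If $z_\pm\le1$, re-expand it in*

$$
\chi=\frac{\sin\alpha}{\sin(\pi/3-\alpha)},\qquad\alpha=\tfrac23\arctan\lambda .
$$

*The new series converges to the pressure for all $-\infty<\lambda<1$. Its error after order $n$ is at most $4|\chi|^{n+1}/(1-|\chi|)$.*

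*Proof.* Take $a=1/s$ and $\|\varphi_\sigma\|_\infty<1$. On $k=x\pm ia$, write

$$
W_0=\mu_\sigma-k^2/2=X_0+iY_0,\qquad W=W_0+\varphi_\sigma=X+iY.
$$

Then $|Y_0|=|x|/s$ and $X_0\le s^2(1-Y_0^2/2)-\frac12$.

The distance from $W_0$ to the set $\{X\ge0,\ |Y|\ge\pi\}$ exceeds $1.7$. This is clear for $|Y_0|\le\sqrt2$. Otherwise $-X_0\ge(Y_0^2-1)/2$, and by Cauchy–Schwarz the distance is at least

$$
\frac{Y_0^2-1}4+\frac{\sqrt3}2(\pi-|Y_0|)\ge\frac{\sqrt3\,\pi}2-1>1.7 .
$$

So $W$ stays more than $0.7>\ln2$ away from that set, and $|1+e^W|\ge\frac12$.

If $X\le0$, it follows that $|\ell|\le(\ln^22+\pi^2/4)^{1/2}<1.72$. Together with $|\ell|\le-\ln(1-e^X)$, this gives $|\ell|\le2.1e^X$.

If $X>0$, then $|\operatorname{Im}\ell|\le|Y|<2.45$ and $|\operatorname{Re}\ell|\le\ln(1+e^X)$. There are two cases:

- For $|Y|\le2$, use $X\le s^2+\frac12$ to get $|\ell|\le s^2(1.71^2+2^2)^{1/2}$.
- For $|Y|>2$, we have $|Y_0|>1$ and $X\le s^2$, so $|\ell|\le s^2(1.32^2+2.45^2)^{1/2}$.

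Thus $|L_\sigma|<2.8s^2$ everywhere. Since $X\le s^2+\frac12-x^2/2$, splitting the integral at $x^2=2s^2+1$ gives

$$
\int\frac{dx}{2\pi}|L_\sigma|\le\frac1\pi\Big(2.8\sqrt3\,s^3+\frac{2.1}{\sqrt3}\Big)<1.94\,s^3. \tag{5}
$$

For complex $|\lambda|\le s^{-3}$, Cauchy–Schwarz gives

$$
\int\frac{dx}{2\pi}|K(x+2ia)|\le\frac{|\lambda|}{2\sqrt{2a(2a-|\lambda|)}}\le\frac1{\sqrt8\,s^2}.
$$

As $2.8<\sqrt8$, the map (3) sends the unit ball into a smaller ball. The estimates are strict and hold along $tz_\pm$, so the fixed point gives the physical pressure. By (5), $|p|<4s^3$, and Cauchy's estimate bounds $p_n$. Lemma 1 extends the equality with the pressure to $(-R,R)$.

Now let $s=1$ and $\operatorname{Re}\lambda\le0$. For $\operatorname{Im}q=2$, both $1/q$ and $1/(q-i\lambda)$ lie in one disc of diameter $\frac12$, so $|K|\le\frac12$. By (5), the unit ball is again mapped into a smaller one. Hence $p$ is holomorphic and bounded by 4 on $\{|\lambda|<1\}\cup\{\operatorname{Re}\lambda<0\}$. This domain is the strip $-\pi/3<\operatorname{Re}\alpha<\pi/6$, which $\chi$ maps conformally onto the unit disc. The coefficients in $\chi$ are therefore bounded by 4. ∎

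At the repulsive coupling $\lambda=-1$ used for the polarized gas in Ref. [1], $\chi=-\frac12$. For $z_\pm\le1$, the error after order $n$ is then at most $2^{2-n}$. Conformal re-expansion is a standard device (see, e.g., [15]); here its domain of validity is proved.

Lemma 1 also puts the whole real axis inside the Mittag-Leffler star of the series. By the classical summation theorem [16],

$$
p=\lim_{\delta\downarrow0}\sum_n\frac{p_n\lambda^n}{\Gamma(1+\delta n)}
$$

at every real coupling and all fugacities.

To compute the $p_n$, let $\Pi_\sigma$ project a function of real $k$ onto its Fourier components $e^{ikx}$ with $\sigma x>0$. This requires one Hilbert transform. Put $D_\sigma=-i\sigma\partial_k\Pi_\sigma$ and $\langle F\rangle=\int F\,dk/2\pi$.

**Theorem 2.** *Start from $L_{\sigma,0}=\ln(1+z_\sigma e^{-k^2/2})$ and $f_{\sigma,0}=1-e^{-L_{\sigma,0}}$, and define*

$$
\begin{aligned}
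\varphi_{\sigma,n}&=\sum_{j=1}^n\frac{D_\sigma^jL_{-\sigma,n-j}}{j!},\\
L_{\sigma,n}&=\sum_{j=1}^n\frac jn\,\varphi_{\sigma,j}f_{\sigma,n-j},\\
f_{\sigma,n}&=L_{\sigma,n}-\sum_{j=1}^n\frac jn\,L_{\sigma,j}f_{\sigma,n-j}.
\end{aligned}
$$

*Then $p_n=\langle L_{+,n}+L_{-,n}\rangle$ for all $n$ and all fugacities.*

*Proof.* Expand the fixed point of Theorem 1 in $\lambda$. By induction, the coefficients of $L_\sigma$ are holomorphic, with Gaussian decay, in the strip between the contours. We may therefore move both contours to the real axis. Since $K=i/(q-i\lambda)-i/q$, Eq. (3) becomes, order by order,

$$
\varphi_\sigma(k)=(\Pi_\sigma L_{-\sigma})(k-i\sigma\lambda)-(\Pi_\sigma L_{-\sigma})(k)=(e^{\lambda D_\sigma}-1)L_{-\sigma}. \tag{6}
$$

This is the first line of the recursion. With $f=1-e^{-L}$, the other two are $\partial_\lambda L=f\,\partial_\lambda\varphi$ and $\partial_\lambda f=(1-f)\partial_\lambda L$. ∎

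The same induction shows that the $p_n$ are unchanged if $\Gamma_+$ is pushed up from the real axis and $\Gamma_-$ down, provided $\Gamma_\sigma$ crosses no singularity of $L_{\sigma,0}$. We use this freedom in Sec. 5.2.

All orders through $n$ cost $2n$ Hilbert transforms and $O(n^2)$ derivatives and products, whereas the number of Feynman diagrams grows factorially. As a check, (6) gives the coefficient of $z_+z_-$ as

$$
\frac1\pi\int_0^\infty(e^{\lambda x}-1)e^{-x^2}dx=\frac{e^{\lambda^2/4}[1+\operatorname{erf}(\lambda/2)]-1}{2\sqrt\pi},
$$

in agreement with the known second virial coefficient [17].

## 5 Results for the radius of convergence

The pressure of an ideal Fermi gas has square-root branch points at $\mu=\pm i\pi$. We first show that they survive a small self-consistent perturbation.

Let $\mathcal N=\{|q|<D\}\cup\{-2<\operatorname{Im}q<-1\}$, with $D$ large and fixed. Let $\mathcal B$ be the space of holomorphic functions on $\mathcal N$ with norm $\sup|h(q)|/(1+|q|)$. For small $\eta\in\mathcal B$, define $M_{y,\eta}\in\mathcal B^*$ by

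$$
M_{y,\eta}[h]=\int\frac{dq}{2\pi}\,h(q)\,\ell\big(y-q^2+\eta(q)\big).
$$

The contour keeps the argument of $\ell$ in $\mathcal U$. For $\operatorname{Re}y<0$ or $|\operatorname{Im}y|<\pi$, it follows the real axis until the exponential is small and then descends to $\operatorname{Im}q=-\frac32$. For $\operatorname{Re}y>0$, its central part is rotated to pass through $\pm\sqrt y$.

**Lemma 3.** *Let $T(y,M)\in\mathcal B$ and $T_0(y,M)\in\mathbb C$ be holomorphic and bounded by $\epsilon$, for $M$ in a sufficiently large fixed ball. Consider*

$$
\eta=T(y,M_{y,\eta}),\qquad Q=M_{y,\eta}[1]+T_0(y,M_{y,\eta}).
$$

*For small $\epsilon$ the following hold, with holomorphic dependence on any further parameters.*

*(a) There is a unique small solution, holomorphic on any fixed compact set of $y\in\mathcal U$. If $T$ and $T_0$ do not depend on $y$, the same holds on compact sets of $e^y\in\mathbb C\setminus(-\infty,-1]$.*

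*(b) In a fixed disc about $i\pi$, $Q$ continues to a holomorphic function of $(y_*-y)^{1/2}$ with a nonzero linear term. At the branch point,*

$$
y_*=i\pi-\eta(0)+O(\epsilon^2),\qquad M[1]=-\frac{\zeta(3/2)}{2\sqrt\pi}+O(\epsilon).
$$

*Proof.* Part (a) follows from the fixed-point theorem.

For (b), the exponent $y-q^2+\eta(q)$ has a unique critical point $q_0=O(\|\eta\|)$ near zero. Write the exponent as $i\pi-t^2-\xi^2$, where $\xi\approx q$ is a holomorphic local coordinate and

$$
y=i\pi-t^2+q_0^2-\eta(q_0). \tag{7}
$$

Up to terms holomorphic in $(t^2,\eta)$, $M[h]$ equals

$$
\int_{-1}^1\frac{d\xi}{2\pi}H'(\xi)\ln(t^2+\xi^2),\qquad dH=h\,dq,\quad H(0)=0.
$$

For $\operatorname{Re}t>0$, integrate by parts and move the contour to the upper semicircle. The result is $-iH(it)$ plus a holomorphic function of $(t^2,\eta)$. Thus $M$ is holomorphic in $(t,\eta)$ near $(0,0)$, where $\partial_tM[1]=1$.

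Now take $t$ as the independent variable, with $y$ given by (7). The fixed-point theorem gives $\eta(t)=O(\epsilon)$ on a fixed disc, where $y(t)=i\pi-t^2+O(\epsilon)$. By Rouché's theorem, $y'$ has a single zero $t_*=O(\epsilon)$ in a smaller disc. There,

$$
y_*-y=(t-t_*)^2\big(1+O(\epsilon)\big),\qquad Q'(t_*)=1+O(\epsilon).
$$

For positive $t$ of fixed size, this solution agrees with that of (a) by uniqueness. The stated values follow from (7) and $\langle\ln(1-e^{-q^2})\rangle=-\zeta(3/2)/(2\sqrt\pi)$. ∎

We say that the series is *limited by* $\lambda_*=Re^{i\theta}$ if its only singularities on $|\lambda|=R$ are square-root branch points at $\lambda_*$ and $\bar\lambda_*$. Darboux's theorem then gives

$$
p_n=CR^{-n}n^{-3/2}\big[\cos(n\theta+\delta)+O(1/n)\big],\qquad C>0. \tag{8}
$$

### 5.1 Dilute system

**Theorem 3.** *Let $z_-\le z_+\le Z$ with $Z$ fixed, and let $\Lambda=-\ln(z_+z_-)$ be sufficiently large. Then the series is limited by $\lambda_*=Re^{i\theta}$, with*

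$$
R=2\sqrt\Lambda+\frac{4\langle L_{+,0}\rangle-\zeta(3/2)/\sqrt\pi}{2\Lambda}+O(\Lambda^{-3/2}),\qquad
\theta=\frac\pi{2\Lambda}+O(\Lambda^{-2}).
$$

For the unpolarized gas, $R\simeq\sqrt{8|\beta\mu|}$ as $\beta\mu\to-\infty$.

*Proof.* We first make the bound pairs explicit, in a step modeled on the pentagon wall-crossing of such integral equations [18]. Let $E$ multiply the component $e^{ikx}$ by $e^{-\lambda|x|/2}$, put $y=\lambda^2/4-\Lambda$, and consider

$$
\begin{aligned}
A_\sigma&=\ln\big(1+z_\sigma e^{-k^2/2+\psi_\sigma}\big),&
\psi_\sigma&=-EB-(\Pi_\sigma+E^2\Pi_{-\sigma})A_{-\sigma},\\
B&=\ln\big(1+e^{y-k^2+\eta}\big),&
\eta&=-E^2B-E(A_++A_-),\\
p&=\langle A_++A_-+2B\rangle .
\end{aligned}\tag{9}
$$

This system has the same fugacity series as (3). Indeed, all its fugacity coefficients are entire in $k$, and

$$
\psi_+(k+i\lambda/2)+\psi_-(k-i\lambda/2)=\eta(k)-B(k).
$$

With $\alpha_\sigma=e^{A_\sigma}-1$, this says that $\alpha_+(k+i\lambda/2)\,\alpha_-(k-i\lambda/2)=1-e^{-B(k)}$.

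Set $L_\sigma(k)=A_\sigma(k)+B(k-i\sigma\lambda/2)$. Then (6) gives

$$
\varphi_\sigma(k)=\psi_\sigma(k)+A_{-\sigma}(k-i\sigma\lambda)+B(k-i\sigma\lambda/2),
$$

and consequently, as required,

$$
1+z_\sigma e^{-k^2/2+\varphi_\sigma}=1+\alpha_\sigma(k)\big[1+\alpha_{-\sigma}(k-i\sigma\lambda)\big]e^{B(k-i\sigma\lambda/2)}=e^{L_\sigma}.
$$

We work in the Banach algebra $\mathcal W$ of functions with integrable Fourier transform, in which $\|\Pi_\sigma\|=1$. The map $\psi\mapsto\ln(1+ze^{-k^2/2+\psi})$ is holomorphic and bounded on a small ball, uniformly for $0\le z\le Z$. On any bounded set it is $O(z)$ for small $z$. Note that $z_-\le e^{-\Lambda/2}$. There are three regions.

(i) For $\operatorname{Re}\lambda\le0$, the multipliers in (6) have norm at most 2. The composite map $\varphi_+\mapsto\varphi_-\mapsto\varphi_+$ sends a fixed small ball into a ball of radius $O(z_-)$.

(ii) For $\operatorname{Re}\lambda\ge0$ and $|e^y|\le\delta_0$, with $\delta_0$ small and fixed, use (9) and $\|E\|\le1$. The induced map on $(A_-,B)$ sends a fixed small ball into a ball of radius $O(z_-+\delta_0)$.

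Both fixed points are analytic along $tz_\pm$ and continuous up to $\operatorname{Re}\lambda=0$. On that line they give the same fugacity series, and hence the same $p$. By Morera's theorem they define one holomorphic continuation of the pressure.

(iii) For $|\lambda-2\sqrt\Lambda|<\sqrt\Lambda$, treat $y$ and $\lambda$ as independent, and replace integration against $B$ by a functional $M\in\mathcal B^*$. The operator $E$ has the kernel $h_\lambda(q)=\lambda/(q^2+\lambda^2/4)$ with respect to $dq/2\pi$.

The Fourier transform of $EB$ is $e^{-\lambda|x|/2}M[e^{-iqx}]$. Since $|e^{-iqx}|\le e^{D|x|}$ on $\mathcal N$, we have $\|EB\|_{\mathcal W}=O(1/|\lambda|)$. Solving for $A_\pm$ as in (ii) gives

$$
A_++A_-=L_{+,0}+O(1/|\lambda|)\,e^{-k^2/2}.
$$

The remaining equation is

$$
\eta(q)=-M[h_{2\lambda}(q-\cdot)]-\big\langle h_\lambda(q-\cdot)(A_++A_-)\big\rangle .
$$

Lemma 3 applies with $\epsilon=O(\Lambda^{-1/2})$ and $2Q=p-\langle L_{+,0}\rangle$. The solution agrees with (ii) for small $e^y$. Since $h_\lambda(q)=4/\lambda+O(|q|/|\lambda|^2)$, the branch point lies at

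$$
y_*(\lambda)=i\pi+\frac{4\langle L_{+,0}\rangle-\zeta(3/2)/\sqrt\pi}{\lambda}+O(\Lambda^{-1}). \tag{10}
$$

Now restore $\lambda=2\sqrt{\Lambda+y}$. Cauchy's estimate gives $dy_*/dy=O(\Lambda^{-3/2})$. The equation $y=y_*$ therefore has a unique solution $y_1$ near $i\pi$, and it is simple. Put $\lambda_*=2\sqrt{\Lambda+y_1}$.

It remains to exclude other singularities with $|\lambda|\le|\lambda_*|$. By reflection, we may assume $\operatorname{Im}\lambda\ge0$. Points of this disc not covered by (i) and (ii) satisfy

$$
\ln\delta_0\le\operatorname{Re}y\le o(1),\qquad \operatorname{Im}y=O(\sqrt\Lambda),
$$

so they lie in region (iii). There $p$ depends on $y$ through $e^y$, and Lemma 3 makes it holomorphic away from the cuts

$$
y=y_*(\lambda)+X+iY,\qquad X\ge0,\quad Y\in\{0,2\pi,4\pi,\dots\}.
$$

On a cut, $y-y_1=(X+iY)(1+O(\Lambda^{-3/2}))$. Hence

$$
\tfrac12\big(|\Lambda+y|^2-|\Lambda+y_1|^2\big)\ge\Lambda X+\pi Y-O(\Lambda^{-1/2})(X+Y).
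$$

This is positive unless $X=Y=0$, so the cuts meet the closed half-disc only at $\lambda_*$. Expanding $\lambda_*$ with (10) gives $R$ and $\theta$. ∎

The series thus fails where the effective fugacity of the bound pairs reaches $-1$. The $1/\lambda$ shift in (10) agrees with the strong-binding equation of state of Ref. [19].

### 5.2 Polarized system

We now restore $\beta$ and lower the temperature at fixed chemical potentials.

**Theorem 4.** *Let $\mu_+$ and $\mu_-$ be distinct and nonzero. There is $g_0>0$ such that the series converges for $|g|<g_0$ at every positive temperature.*

*Proof.* Theorem 1 covers any range $\beta\le\beta_0$. For large $\beta$, rescale $k\to\sqrt\beta\,k$. Equation (3) keeps its form, with $g$ in place of $\lambda$ and

$$
L_\sigma=\beta^{-1}\ell(\beta W_\sigma),\qquad W_\sigma=\mu_\sigma-k^2/2+\varphi_\sigma .
$$

Choose a smooth $b(x)\in[0,1]$, constant outside a bounded set. Require $b=0$ near the Fermi points $\pm\sqrt{2\mu_+}$ and $b=1$ near $\pm\sqrt{2\mu_-}$, whenever these points are real. For small fixed $d$, take

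$$
\Gamma_+=\{x+id\,b(x)\},\qquad\Gamma_-=\Gamma_+-id .
$$

Each contour is real near its own Fermi points. Elsewhere on it, $\operatorname{Re}(\mu_\sigma-k^2/2)$ is bounded away from zero. The deformation from the real axis thus crosses no singularity of $L_{\sigma,0}$.

Let $\varphi_\sigma$ range over a small ball of bounded holomorphic functions on the $d/8$-neighborhood of $\Gamma_\sigma$. Near each Fermi point, the inverse function theorem lets us displace the contour slightly so that $W_\sigma$ remains real. Along the whole contour, $W_\sigma$ is then either real or has real part bounded away from zero. It follows that $\int|L_\sigma||dk|\le C$, uniformly for $\beta\ge\beta_0$.

The two neighborhoods are a fixed distance apart, so $|K|\le C|g|$ for small complex $g$. The map (3) is holomorphic, because the contour can be held fixed locally in $\varphi$. It sends the ball into a ball of radius $C'|g|$, with $C'$ independent of $\beta$. The fixed-point theorem completes the proof. ∎

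The next result shows that Theorem 4 fails when $\mu_-=0<\mu_+$. We again set $\beta=1$.

**Theorem 5.** *Fix $\mu_-$ and let $v=\sqrt{2\mu_+}$ be sufficiently large. Let $n_+=\langle f_{+,0}\rangle\simeq v/\pi$ be the ideal majority density. Then the series is limited by*

$$
\lambda_*=\frac{i\pi-\mu_-+O(v^{-1}\ln v)}{n_+},\qquad\text{so that}\qquad
R\simeq\pi\sqrt{\frac{\pi^2+\mu_-^2}{2\mu_+}} .
$$

*Proof.* Put $y=\mu_-+\lambda n_+$ and keep $y$ bounded, so that $\lambda=O(1/v)$. Write minority momenta as $w=\sqrt2\,q$ with $q\in\mathcal N$, and represent integration against $L_-$ by $\sqrt2\,M$.

Let $\Gamma_+$ be the real axis with a detour along the upper semicircle $|u|=2D$. This is allowed because $\operatorname{Re}(\mu_+-u^2/2)$ is large in that half-disc. The distance from $\Gamma_+$ to $\sqrt2\,\mathcal N$ is at least one.

For bounded $M$, Eq. (3) gives $|\varphi_+(u)|\le C|\lambda|/(1+|u|)$. Along $\Gamma_+$, $\ell'$ is bounded and decays rapidly for $|u|>v$. The majority pressure therefore changes by $O(v^{-1}\ln v)$, and the change in $L_+$ contributes $O(\lambda^2)$ to $\varphi_-$.

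In the rest of $\varphi_-$, integrate by parts, using $L_{+,0}'=-uf_{+,0}$ and $\Theta(q)=\lambda/q+O(\lambda^2/q^2)$. This gives

$$
\varphi_-(w)=\lambda\int_{\Gamma_+}\frac{du}{2\pi}\frac{uf_{+,0}(u)}{u-w}+O(1/v)
=\lambda n_++O\big((1+|w|)\,v^{-1}\ln v\big).
$$

Lemma 3 thus applies with $\eta=\varphi_--\lambda n_+$, $\sqrt2\,Q=p-\langle L_{+,0}\rangle$ and $\epsilon=O(v^{-1}\ln v)$.

Consider the disc $|y-\mu_-|\le|y_*-\mu_-|$. Outside fixed small neighborhoods of $\pm i\pi$, it lies in a fixed compact subset of $\mathcal U$, where (a) gives holomorphy. Inside these neighborhoods, (b) and reflection give exactly two square-root branch points, at $y_*=i\pi+O(\epsilon)$ and its conjugate. ∎

## 6 Conclusion

The N3LO equation of state of Ref. [1] extends to all orders in the continuum, with a proof of convergence for attraction and repulsion and with explicit error bounds. For distinct nonzero chemical potentials, convergence at weak coupling persists at arbitrarily low temperature. In two limits we located the singularities that set the radius and obtained the large-order law (8). They arise from bound pairs in the dilute gas and from the Hartree shift of the minority species in the strongly polarized gas.

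We have not determined the radius for the degenerate unpolarized gas, where we expect the bound of Theorem 1 to be far from sharp. Our method relies on integrability and does not apply to the three-dimensional unitary gas also considered in Ref. [1].
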